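\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gam}{\varGamma}
\newcommand{\Lam}{\varLambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Well-rounded sublattices]{Well-rounded sublattices in higher dimensions}
\author{Claude}
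\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the well-rounded sublattices of a lattice of dimension $d\ge3$. For a rational lattice, the number of those of index at most $x$ is asymptotic to $c\,x^{d-2+2/d}$. For any other lattice it is $O(x^{d-3+3/d+\eps})$, and this exponent is optimal. The main result concerns individual indices. For every rational lattice of dimension $d\ge1500$, we prove an asymptotic formula for the number of well-rounded sublattices of index exactly $n$, and show that there is no local obstruction. In particular, every sufficiently large integer occurs as an index. This answers a question of Fukshansky for large $d$ and $n$. The proof rests on an estimate for the determinant equation with arbitrary weights on the columns.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{minimal vectors} of a lattice in $\RR^d$ are its shortest non-zero vectors, and the lattice is \emph{well-rounded} when $d$ of them are linearly independent. All locally densest lattices have this property, and it is central to McMullen's work on Minkowski's conjecture \cite{McM}. In the space of lattices of covolume one, the well-rounded ones form a compact deformation retract of codimension $d-1$; see \cite{Ash}.

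To measure how common they are, one fixes a lattice $\Gam$ and considers
\[
 a_\Gam(n)=\card\{\Lam\subseteq\Gam \mid \Lam \text{ well-rounded},\ [\Gam:\Lam]=n\},
 \qquad A_\Gam(x)=\sum_{n\le x}a_\Gam(n).
\]
For comparison, the number of all sublattices of index $n$ is
\begin{equation}\label{eq:g}
 g_d(n)=n^{d-1}\sum_{m_1\cdots m_{d-1}\mid n} m_1^{-1}m_2^{-2}\cdots m_{d-1}^{-(d-1)}
 \;\asymp\; n^{d-1}\sum_{t\mid n}\frac1t .
\end{equation}

In the introduction of \cite{F1}, Fukshansky asked whether $\ZZ^d$ has a well-rounded sublattice of a prescribed index, and how many there are. He treated $d=2$, and the later counting results \cite{Kue,F2,BSZ} are planar as well; compare the recent survey \cite{FHN}. Call $\Gam$ \emph{rational} if its Gram matrix is proportional to an integral one. Baake, Scharlau and Zeiner \cite{BSZ} proved that $A_\Gam(x)\sim c\,x\log x$ for a rational planar lattice, while $A_\Gam$ vanishes or grows linearly for a non-rational one. The individual values are erratic in the plane. For instance, $a_{\ZZ^2}(p)=0$ for all primes $p\equiv3\bmod4$. The arguments of \cite{BSZ} use the reflection symmetry of a well-rounded planar lattice, which has no counterpart for $d\ge3$.

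In general, if $Q$ is the quadratic form of $\Gam$, one has to count integer matrices $X$ whose columns $x_1,\dots,x_d$ have size $n^{1/d}$ and satisfy
\[
 Q(x_1)=\dots=Q(x_d),\qquad \det X=n .
\]
Summation over $n$ removes the last equation, and classical methods then apply. For a single $n$, the two standard tools fail. The singular locus of the determinant has codimension $4$, which rules out Birch's form of the circle method \cite{Bir}. The equidistribution of Hecke points \cite{COU,EO} describes the shapes of all sublattices of index $n$, but it does not produce points on a set of measure zero.
\medskip

The paper is organised as follows. Section~\ref{sec:tools} contains some geometry of numbers and the translation into a Diophantine problem. Section~\ref{sec:av} extends the dichotomy of \cite{BSZ} to all $d\ge3$. By Theorems~\ref{thm:av} and~\ref{thm:irr},
\[
 A_\Gam(x)\sim c_\Gam\, x^{d-2+2/d}\ \text{ if $\Gam$ is rational},\qquad
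 A_\Gam(x)\ll x^{d-3+3/d+\eps}\ \text{ otherwise},
\]
and the second exponent cannot be lowered.

Section~\ref{sec:det} contains the main new tool, Theorem~\ref{thm:det}. It says that a count of $k\times k$ matrices with a given determinant of maximal order, with arbitrary bounded weights on the columns, is governed by the Fourier coefficients of the weights on major arcs. In the proof, all but two columns act as a random homomorphism to $\ZZ^2$. The argument is in the spirit of Linnik's dispersion method \cite{Lin} and of the leftover hash lemma \cite{ILL}, and it uses discrete Gaussians as in \cite{MR}.

Section~\ref{sec:main} applies this with $k=60$, after the other $d-60$ columns have been fixed. Confining a column to an ellipsoid costs a factor $n^{2/d}$, whereas Theorem~\ref{thm:det} can save a power of $n$ that does not depend on $d$. This leads to our main result, Theorem~\ref{thm:main}. For \emph{every} rational lattice of dimension $d\ge1500$, it gives an asymptotic formula for $a_\Gam(n)$ and shows that
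\[
 a_\Gam(n)\;\asymp\; n^{d-3+2/d}\sum_{t\mid n}\frac1t
 \qquad\text{for all sufficiently large } n .
\]
Theorem~\ref{thm:equi} describes the distribution of these sublattices on the retract.

Appendix~\ref{app:exp} supplies the exponential sum estimates. Appendix~\ref{app:loc} treats the singular series, and in particular its positivity.

\section{Tools from the geometry of lattices}\label{sec:tools}

We write $\ee(t)=e^{2\pi it}$. Lengths $|y|$, products $u\cdot y$ and covolumes refer to the standard metric, and $\|\cdot\|$ is the distance to the nearest integer point. Implied constants may depend on the dimension, on $\Gam$, on fixed weight functions and on $\eps>0$. A vector is \emph{bounded} if its length is $O(1)$.

Let $H$ be a lattice of rank $r$ with successive minima $\lambda_1\le\dots\le\lambda_r$. We use the following facts freely; see \cite{Cas}. One has $\vol H\asymp\lambda_1\cdots\lambda_r$ and $\lambda_1(H)\lambda_r(H^*)\asymp1$. There is a basis with $|\sum t_ib_i|\asymp\max|t_i|\lambda_i$, so any ball of radius $\rho$ contains $O\bigl(\prod(1+\rho/\lambda_i)\bigr)$ points of $H$. A sublattice $S$ is \emph{primitive} if $S=H\cap\RR S$. In that case, $H^*\cap S^\perp$ is dual to the orthogonal projection of $H$ along $S$, and has covolume $\vol S/\vol H$. The \emph{saturation} of an independent tuple is the primitive sublattice with the same real span. The \emph{index} of the tuple is the index of its $\ZZ$-span in the saturation.

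If $m\vol H\asymp1$, then
\begin{equation}\label{eq:tuples}
 \card\{\text{$r$-tuples of index $m$ in $H$ with lengths at most $\rho$}\}\ll\rho^{O(1)}g_r(m)
 \qquad(\rho\ge1),
\end{equation}
because the lattice generated by such a tuple has first minimum $\gg\rho^{1-r}$.

\begin{lemma}\label{lem:cosets}
Let all minima of $H$ be $O(1/L)$, where $L\ge1$. Let $S$ be a primitive sublattice of corank $c\ge1$ whose minima are $O(1)$. Each coset of $S$ contains $O(1/\vol S)$ bounded vectors. For $t\gg1$, the number of cosets other than $S$ within distance $O(1/t)$ of $\RR S$ is
\[
 \ll t^{-1}\min(t,L)^{1-c}\,\vol S/\vol H .
\]
\end{lemma}

\begin{proof}
The first claim is immediate. The projection of $H$ along $S$ has minima $\mu_i\ll1/L$, with product $\asymp\vol H/\vol S$. If there is a coset to be counted, then $t\mu_1\ll1$, and the number in question is $\ll(t\mu_1)^{-1}\prod_{i\ge2}\mu_i^{-1}(\mu_i+1/t)$.
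\end{proof}

\begin{lemma}\label{lem:slice}
Let $Q$ be a fixed positive definite integral form, and let $N\ll B^2$. Any coset of a lattice $H\subseteq\ZZ^d$ contains $O\bigl(B^\eps\prod_{i\ge3}(1+B/\lambda_i(H))\bigr)$ integer solutions of $Q(y)=N$.
\end{lemma}

\begin{proof}
Fix all but the first two coordinates in a basis as above. It remains to see that an affine plane contains $O(B^\eps)$ solutions. If it contains three, they span it, so it has height $B^{O(1)}$. Completing squares gives an equation $a^2+Db^2=M$ with $0<D,M\le B^{O(1)}$, and the divisor bound applies.
\end{proof}

From now on, we identify $\Gam$ with $\ZZ^d$, equipped with a positive definite form $Q(y)=(y,y)$, which we call the \emph{norm}. Minimal vectors are taken with respect to $Q$. If $\Gam$ is rational, we scale it so that its Gram matrix is integral. For a matrix $X$ with columns $x_1,\dots,x_d$, put
\[
 \Psi(X)=\bigl(Q(x_i)-Q(x_1)\bigr)_{2\le i\le d},\qquad \cC=\{X\mid\Psi(X)=0\}.
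\]
Over $\RR$ or $\QQ_p$, the map $(\det,\Psi)$ is a submersion at each invertible point of $\cC$. Indeed, suppose that $c_0\dd\det+\sum c_i\dd Q(x_i)=0$ with $c_1+\dots+c_d=0$. Scaling the $i$th column gives $c_0\det X+2c_iQ(x_1)=0$. Summing over $i$ gives $c_0=0$, and then all $c_i$ vanish. Let $\mu$ be the Haar measure on $\SL_d(\RR)$ for which $\SL_d(\ZZ)$ has covolume one. We obtain a smooth positive measure $\omega=\mu/\mathrm{d}\Psi$ on $\cC\cap\SL_d(\RR)$.

A well-rounded lattice need not be generated by its minimal vectors; compare \cite{KMS}. For a lattice $\cT\supseteq\ZZ^d$, let $\Omega^+_\cT$ be the compact set of all $X\in\SL_d(\RR)$ whose columns are minimal vectors of $X\cT$. We call $\cT$ a \emph{type} if $\Omega_\cT^+\neq\varnothing$. The index $\iota=\iota_\cT=[\cT:\ZZ^d]$ is then bounded by Minkowski's theorem, so there are finitely many types.

Let $\Omega_\cT\subseteq\Omega^+_\cT$ be the subset on which the $\pm x_i$ are the only minimal vectors. It is open in $\cC\cap\SL_d(\RR)$. The set $\Omega^+_\cT\setminus\Omega_\cT$ is $\omega$-null, because a further minimal vector imposes a non-trivial affine condition on the numbers $(x_i,x_j)/Q(x_1)$, $i<j$. Let $\phi_\cT$ be the indicator function of the congruence condition $X\cT\subseteq\ZZ^d$, and put
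\[
 Z_n(w,\phi)=\sum_{X\in\cC(\ZZ),\ \det X=n}w(n^{-1/d}X)\,\phi(X).
\]
If $X$ is a matrix of independent minimal vectors of $\Lam\subseteq\Gam$ with $\det X>0$, then $\cT=X^{-1}\Lam$ is a type and $\det X=\iota\,[\Gam:\Lam]$. When $\Lam$ is well-rounded with exactly $2d$ minimal vectors, there are $2^{d-1}d!$ such matrices. Hence
\begin{equation}\label{eq:types}
 a_\Gam(n)=\frac1{2^{d-1}d!}\sum_\cT Z_{\iota n}(1_{\Omega_\cT},\phi_\cT)
 +O\Bigl(\sum_\cT Z_{\iota n}(1_{\Omega^+_\cT\setminus\Omega_\cT},1)\Bigr).
\end{equation}

\section{The average number of well-rounded sublattices}\label{sec:av}

In this section, $d\ge3$ and $B=x^{1/d}$.

\subsection{The rational case}

Here, the classical circle method suffices.

\begin{theorem}\label{thm:av}
For every rational lattice $\Gam$ of dimension $d\ge3$, there is a constant $c_\Gam>0$ such that $A_\Gam(x)\sim c_\Gam\,x^{d-2+2/d}$ as $x\to\infty$.
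\end{theorem}

\begin{proof}
Let $w(X)=\prod w_i(x_i)$ and $\phi(X)=\prod\phi_i(x_i)$, with $w_i\in C_c^\infty(\RR^d)$ and $\phi_i$ periodic. Put $S_i(\alpha)=\sum_y w_i(y/B)\phi_i(y)\ee(\alpha Q(y))$. Then
\begin{equation}\label{eq:conv}
 \sum_{X\in\cC(\ZZ)}w(X/B)\phi(X)=(S_1*\dots*S_d)(0).
\end{equation}
By Young's inequality, a $d$-fold convolution is bounded by the product of the $L^\ell$-norms, where $\ell=d/(d-1)$. Note that $d\ell/2>2$, because $d\ge3$. With the height $h$ of Appendix~\ref{app:exp}, Eqs.~\eqref{eq:meas} and~\eqref{eq:weyl} give
\[
 \|S_i\|_\ell\ll B^{d-2/\ell},\qquad \|S_i1_{h>R}\|_\ell\ll B^{d-2/\ell}R^{2/\ell-d/2}.
\]
For fixed $R$ and large $B$, the set $\{h\le R\}$ consists of the disjoint arcs $\alpha=b/r+\gamma/B^2$ with $r(1+|\gamma|)\le R$. There, $S_i(\alpha)=B^d\bigl(G_i(b/r)I_i(\gamma)+o(1)\bigr)$, where $G_i(b/r)\ll r^{-d/2}$ is the mean of $\phi_i\,\ee(bQ/r)$ and $I_i(\gamma)=\int w_i\,\ee(\gamma Q)\ll(1+|\gamma|)^{-d/2}$. Letting first $B$ and then $R$ tend to infinity, we see that \eqref{eq:conv} equals
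\[
 \bigl((G_1*\dots*G_d)(0)\,(I_1*\dots*I_d)(0)+o(1)\bigr)B^{d^2-2d+2}.
\]
These convolutions, over $\QQ/\ZZ$ and $\RR$, converge absolutely by Young's inequality. The second is $\int_\cC w\dd X/\mathrm{d}\Psi$, and the first is the usual singular series. For $\phi=1$, all its Euler factors are positive, since $\Psi$ is a submersion at $(y,\dots,y)$ for $y\ne0$.

By linearity and approximation, the formula extends to $\phi=\phi_\cT$ and to indicator functions of bounded subsets of $\cC(\RR)$ with null boundary. Apply it to $\{tX\mid 0<t\le\iota^{1/d},\,X\in\Omega_\cT\}$ and use Eq.~\eqref{eq:types}. The type $\cT=\ZZ^d$ makes a positive contribution.
\end{proof}

\subsection{The non-rational case}

We need two published bounds. By Vermeulen \cite[Thm.~1.2]{Ver}, an irreducible variety $Z\subset\mathbb{A}^d$ over $\QQ$ of degree $4$ has $O_{d,\eps}(B^{\dim Z-1+\eps})$ integer points of size at most $B$, unless it is the preimage of a curve under a $\QQ$-linear map to $\mathbb{A}^{d-\dim Z+1}$. By Evertse \cite{Eve}, the equation $a+b=1$ has at most $3\cdot7^{[K:\QQ]+2|S|}$ solutions in $S$-units of a number field $K$.

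\begin{lemma}\label{lem:two}
Let $Q_1,Q_2$ be fixed non-proportional integral forms in $d\ge3$ variables, with $Q_1$ positive definite. For $0<N_1\ll B^2$, the system $Q_1=N_1$, $Q_2=N_2$ has $O(B^{d-3+\eps})$ integer solutions.
\end{lemma}

\begin{proof}
Let $d\ge4$. The system defines a variety of pure dimension $d-2$ and degree at most $4$, with bounded real locus. Let $Z$ be a geometric component. If $Z$ is not defined over $\QQ$, its integer points also lie on a conjugate of $Z$, and so they number $O(B^{d-3})$. Otherwise $\deg Z$ is even, since a finite real linear projection $Z\to\mathbb{A}^{d-2}$ of odd degree would be surjective on real points. If $\deg Z=2$, then $Z$ lies in a hyperplane and Lemma~\ref{lem:slice} applies. If $\deg Z=4$ and $Z$ has a real point, Vermeulen's bound applies, because $Z$ contains no real line.

Let $d=3$. By Lemma~\ref{lem:slice}, it suffices to cover the solutions by $O(B^\eps)$ planes. Over a fixed number field, $Q_1=\sum l_i^2$ and $Q_2=\sum c_il_i^2$ with independent linear forms $l_i$. If $c_1=c_2$, say, then $l_3^2$ is determined. If the $c_i$ are distinct, put $m_i=l_i\prod_{j\neq i}(c_i-c_j)^{1/2}$. On the solutions,
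\[
 m_1^2-m_2^2=(c_1-c_2)(N_2-c_3N_1),
\]
and similarly for the other pairs. If one of these three constants vanishes, two planes suffice. Otherwise, all $m_i-m_j$ are $S$-units in a fixed field, with $|S|=o(\log B)$. So $(m_1-m_2)/(m_1-m_3)$ takes $O(B^\eps)$ values, by Evertse's bound, and each value defines a plane.
\end{proof}

\begin{theorem}\label{thm:irr}
If\/ $\Gam$ is a non-rational lattice of dimension $d\ge3$, then $A_\Gam(x)\ll x^{d-3+3/d+\eps}$. For $\Gam=\ZZ^{d-1}\times\vartheta\ZZ$ with $\vartheta^2\notin\QQ$, one has $A_\Gam(x)\gg x^{d-3+3/d}$ for large $x$.
\end{theorem}

\begin{proof}
The smallest space of quadratic forms that is defined over $\QQ$ and contains $Q$ has dimension at least $2$. Choose $Q_1,Q_2$ in it as in Lemma~\ref{lem:two}. For integer vectors, $Q(x_i)=Q(x_1)$ is a rational linear condition on $Q$, so it also holds for $Q_1$ and $Q_2$. Minimal vectors have length $O(B)$, and there are thus $O(B^{d+(d-1)(d-3)+\eps})$ possible matrices $X$. As there are finitely many types, the upper bound follows.

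For the example, take an orthogonal basis of $\RR^d$ of the form $(z_i,\vartheta)$, with $z_i\in\RR^{d-1}$ of equal length. Choose rational orthogonal matrices $O_i$, with common denominator $D$, such that $O_iz_1$ is close to $z_i$. Fix a small $\delta>0$. By H\"older's inequality, there are $\gg B^{d(d-1)-2(d-1)}$ tuples $y_1,\dots,y_d\in D\ZZ^{d-1}$ of equal length with $|y_i-Bz_1|\le\delta B$. For each integer $t$ with $|t-B|\le\delta B$, the vectors $(O_iy_i,\vartheta t)$ have equal length and are nearly orthogonal. Up to sign, they are therefore the minimal vectors of the lattice they generate. This gives $\gg B^{d^2-3d+3}$ lattices of index $O(B^d)$.
\end{proof}

\section{The determinant equation with arbitrary weights}\label{sec:det}

Let $H$ be an oriented lattice in a Euclidean space $E$ of dimension $k\ge34$, and let $[y_1,\dots,y_k]$ be the determinant with respect to a positive basis of $H$. Let $m\in\NN$ satisfy $m\vol H\asymp1$. For functions on $H$ that are supported on bounded vectors, put
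\[
 \hat f(\xi)=\frac1m\sum_{y\in H}f(y)\ee(\xi\cdot y),\qquad
 T(f_1,\dots,f_k)=\frac1{m^{k-1}}\sum_{[y_1,\dots,y_k]=m}\ \prod_{i=1}^kf_i(y_i).
\]
The \emph{major arcs} are the sets
\[
 \fM(P)=\{a+\beta\in E\mid a\in q^{-1}H^*\text{ for some }q\le P,\ |\beta|\le P\}.
\]

\begin{theorem}\label{thm:det}
Put $L=m^{1/(k+3)}$. Assume that $\lambda_1(H^*)\ge L$ and $1\le P\le L$. If $|f_i|\le1$ for all $i$, and $|\hat f_i|\le\delta$ on $\fM(P)$ for at least one $i$, then
\[
 |T(f_1,\dots,f_k)|^2\ll m^\eps\bigl(P^{17}\delta+P^{6-k}+L^{(33-k)/2}\bigr).
\]
\end{theorem}

\begin{proof}
After an even permutation, $i=1$. We may assume that $m$ is large. We write $\lesssim$ for $\ll m^{O(\eps)}$, and call a quantity \emph{negligible} if it is $O(m^{-A})$ for every $A$. All minima of $H$ are $O(1/L)$, so $H$ has $O(m)$ bounded vectors.
\smallskip

\emph{Step 1: Reduction to a second moment.}
In a solution, $y_3,\dots,y_k$ generate a lattice of covolume $\asymp1$. Let $S$ be its saturation and $\kappa$ its index. Then $H^*\cap S^\perp$ has rank $2$ and covolume $\asymp m':=m/\kappa$. For any suitably oriented basis $u,v$ of it,
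\[
 [y_1,\dots,y_k]=\kappa\,\langle y_1,y_2\rangle,\quad\text{where}\quad
 \langle y_1,y_2\rangle:=(u\cdot y_1)(v\cdot y_2)-(u\cdot y_2)(v\cdot y_1).
\]
In particular, $\kappa\mid m$. For arbitrary $u,v\in H^*$, define
\[
 D(u,v)=\sum_{\langle y_1,y_2\rangle=m'}f_1(y_1)f_2(y_2).
\]
It suffices to bound the part $T'$ of $T$ in which $\kappa$ is fixed and $\lambda_1(H^*\cap S^\perp)$ lies in a fixed interval $[U,2U)$. Put $V=m'/U$, so that $L\le U\ll V$. Each $H^*\cap S^\perp$ has $\gg V/U$ bases of either orientation with $|u|\ll U$ and $|v|\ll V$. By \eqref{eq:tuples}, each $S$ arises from $\lesssim\kappa^{k-3}$ tuples. Hence
\begin{equation}\label{eq:T1}
 T'\lesssim m^{1-k}\kappa^{k-3}\,\frac UV\sum_{u,v}|D(u,v)|,
\end{equation}
where the sum runs over these bases.

By \eqref{eq:tuples} for $U^{-1}\ZZ\times V^{-1}\ZZ$, there are $\lesssim m'$ integer $2\times2$ matrices of determinant $m'$ with rows of length $\lesssim U$ and $\lesssim V$. Each coset of $S$ has $O(\kappa)$ bounded vectors, so $D\lesssim\kappa^2m'$ in \eqref{eq:T1}. There are $O\bigl((UV/L^2)^k\bigr)$ terms, and therefore $T'\lesssim L^6\kappa^{-2}U/V\le L^6U^2/m$. For $U<L^9$, this is at most $L^{21-k}$, which is acceptable.

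Now let $U\ge L^9$. Choose $u,v\in H^*$ independently at random, with probabilities proportional to $e^{-\pi|u|^2/U^2}$ and $e^{-\pi|v|^2/V^2}$. Since $\lambda_k(H^*)\ll m/L^{k-1}=L^4$, the normalising sums are $O(U^k/m)$ and $O(V^k/m)$. Eq.~\eqref{eq:T1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:T2}
 |T'|^2\lesssim\Bigl(\frac UV\Bigr)^2\frac{m'^2}{m^4}\,\EE|D|^2
 =\Bigl(\frac UV\Bigr)^2\frac{m'^2}{m^4}\sum_Y f_1(y_1)f_2(y_2)\overline{f_1(y_3)f_2(y_4)}\,K(Y).
\end{equation}
Here, $Y=(y_1,\dots,y_4)$ runs over quadruples of bounded vectors, and $K(Y)$ is the probability that $\langle y_1,y_2\rangle=\langle y_3,y_4\rangle=m'$.
\smallskip

\emph{Step 2: The major arc part of $K$.}
By Poisson summation, $\varphi_U(y):=\EE\,\ee(u\cdot y)$ satisfies
\begin{equation}\label{eq:phi}
 0\le\varphi_U(y)\le\sum_{z\in H}e^{-\pi U^2|y-z|^2},
\end{equation}
and likewise for $V$. Outside an event of negligible probability, $|u|\le m^\eps U$ and $|v|\le m^\eps V$. Let $W(\theta,\theta')=\sum\ee(-a\cdot\theta-b\cdot\theta')$, summed over all $a,b\in\ZZ^4$ with
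\[
 |a|\le m^{2\eps}U,\qquad|b|\le m^{2\eps}V,\qquad a_1b_2-a_2b_1=a_3b_4-a_4b_3=m'.
\]
Then $W\lesssim m'^2$. Writing $Y\theta=\sum\theta_iy_i$, we have, up to a negligible error,
\[
 K(Y)=\int_{(\RR/\ZZ)^8}W(\theta,\theta')\,\varphi_U(Y\theta)\,\varphi_V(Y\theta')\dd\theta\dd\theta' .
\]
Let $K^\sharp(Y)$ be the same integral over the set $\mathfrak A$ of all $(c/q+\beta,\,c'/q+\beta')$ with $c,c'\in\ZZ^4$, $q\le P$ and $U|\beta|+V|\beta'|\le Pm^{-\eps}$. This set has measure $O(P^{17}m'^{-4})$, so
\begin{equation}\label{eq:sharp}
 |K^\sharp(Y)|\le\int_{\mathfrak A}|W|\lesssim P^{17}m'^{-2}.
\end{equation}
For $(\theta,\theta')\in\mathfrak A$, we have $\theta_1u+\theta_1'v\in\fM(P)$ outside the negligible event above. Also,
\[
 \Bigl|\sum_{y_1}f_1(y_1)\varphi_U(Y\theta)\varphi_V(Y\theta')\Bigr|\le m\,\EE\,|\hat f_1(\theta_1u+\theta'_1v)| .
\]
Hence $K^\sharp$ contributes $\lesssim P^{17}\delta$ to \eqref{eq:T2}, up to a negligible error. It remains to sum $|K-K^\sharp|$ over $Y$.
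\smallskip

\emph{Step 3: Smoothing.}
Let $Y$ have rank $j$, and put $S_Y=H\cap\RR Y$ and $\Delta=1/\vol S_Y\gg1$. The lattice $H^*\cap Y^\perp$ has rank $k-j$, covolume $\asymp m/\Delta$ and first minimum at least $L$. Therefore
\begin{equation}\label{eq:Delta}
 \Delta\ll L^{j+3},
\end{equation}
and the last minimum of $H^*\cap Y^\perp$ is $O(L^{j+4})=O(L^8)$. By duality, all points of $H\setminus S_Y$ have distance $\gg L^{-8}$ from $\RR Y$. Since $U,V\gg L^9$, their contribution to \eqref{eq:phi} is negligible for $y\in\RR Y$. So the mean of $\varphi_U$ over $\RR Y/S_Y$ is $O(\Delta U^{-j})$. As $\varphi_U\ge0$, this also bounds the probability of any given value of $(u\cdot y_i)_{i\le4}$. The same holds for $v$, with $V$ in place of $U$.
\smallskip

\emph{Step 4: Rank four.}
By Step 3, both $K$ and $K^\sharp$ are $\lesssim\Delta^2m'^{-2}$. Moreover, $\varphi_U(Y\theta)$ is negligible unless $Y\theta$ lies within $m^\eps/U$ of $S_Y$. The index $q$ of $Y$ is $O(\Delta)$, and the smallest singular value of $Y$ is $\gg1/\Delta$. So $\theta$ then lies within $O(\Delta m^\eps/U)$ of $q^{-1}\ZZ^4$, and similarly for $\theta'$. Consequently, $K-K^\sharp$ is negligible if $\Delta\le Pm^{-3\eps}$.

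To count the other $Y$, let $S_i$ be the saturation of $y_1,\dots,y_i$, and let $1/t_i$ be the distance from $\RR S_{i-1}$ to a coset that generates $S_i/S_{i-1}$. Then $t_i\gg1$ and $\Delta=t_1t_2t_3t_4$. Suppose that $y_1,\dots,y_{i-1}$ and a dyadic range for $t_i$ are given. Lemma~\ref{lem:cosets}, with $c\ge k-3$, counts the generating cosets, and $y_i$ lies in one of $O(t_i)$ multiples of such a coset. This leaves $O\bigl(m\min(t_i,L)^{4-k}\bigr)$ choices for $y_i$. Thus a dyadic range of $\Delta$ contains $\lesssim m^4\min(\Delta,L)^{4-k}$ quadruples. By \eqref{eq:Delta}, the contribution to \eqref{eq:T2} is
\[
 \lesssim\max_{Pm^{-3\eps}\le\Delta\ll L^7}\Delta^2\min(\Delta,L)^{4-k}\lesssim P^{6-k}+L^{18-k}.
\]

\emph{Step 5: Smaller rank.}
Since $S_Y$ has $O(\Delta)$ bounded vectors, there are $O(m^jL^{(j+3)(4-j)})$ quadruples of rank $j$. For $j\le3$, this is $O(m^4L^{3-k})$. By \eqref{eq:sharp}, the terms $|K^\sharp|$ contribute $\lesssim P^{17}L^{3-k}\le L^{20-k}$.

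We have $K(Y)=0$ unless $y_1,y_2$ are independent. In rank two, Step 3 gives $K\lesssim m'\Delta^2m'^{-2}$, and the contribution is $\lesssim L^{20}/m=L^{17-k}$.

In rank three, suppose that $y_1,y_2,y_3$ are independent; the other case is symmetric. Write $y_4=y+\gamma y_3$ with $y\in\RR y_1+\RR y_2$. There are $\lesssim m'$ relevant values of the products of $u,v$ with $y_1,y_2$. Once they are fixed, the equation $\langle y_3,y\rangle=m'\neq0$ confines $(u\cdot y_3,v\cdot y_3)$ to a line, hence to $\lesssim V$ values. So $K\lesssim m'V\Delta^2m'^{-3}$, with $\Delta\ll L^6$. Since $U^2/V\ll U\ll m^{1/2}$, the contribution is
\[
 \lesssim(U/V)^2\,V L^{15-k}\ll m^{1/2}L^{15-k}=L^{(33-k)/2}.
\]
This dominates all the other powers of $L$ that have occurred.
\end{proof}

\section{Well-rounded sublattices of a given index}\label{sec:main}

Throughout this section, $\Gam$ is rational, $n$ is large, and
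\[
 d\ge1500,\qquad k=60,\qquad s=d-k,\qquad B=n^{1/d},\qquad P=B^5.
\]

\subsection{Typical tuples of vectors of given norms}

For $N\ll B^2$, let $\tau_N$ be the measure on $\ZZ^d$ with mass $B^{2-d}$ at each solution of $Q(y)=N$. By Lemma~\ref{lem:fourier} of Appendix~\ref{app:exp}, its Fourier transform is $O(\fh(\xi)^{3-d/2})$, where
\[
 \fh(\xi)=\min_{r\in\NN}\,(r+B\|r\xi\|).
\]
In particular, its total mass is $O(1)$. Given $N_{k+1},\dots,N_d\ll B^2$, let $\tau$ be the product of the measures $\tau_{N_i}$, on tuples $\bx=(x_{k+1},\dots,x_d)$.

\begin{lemma}\label{lem:content}
Let $S\subset\ZZ^d$ be primitive of corank $c\ge5$, with minima $O(B)$, and let $t\in\NN$. Then $\tau_N\bigl((S+t\ZZ^d)\setminus S\bigr)\ll t^{-1}$. If $c\ge25$, the bound improves to $t^{-1}\min(t,B)^{-10}$.
\end{lemma}

\begin{proof}
For $t>B^{1/2}$, Lemma~\ref{lem:cosets} with $H=B^{-1}\ZZ^d$ gives the bound $B^2t^{-1}B^{(1-c)/2}$, which suffices. For $t\le B^{1/2}$, enlarge $S$ to a primitive lattice of corank $c'=\min(c,11)$. The annihilator of $S+t\ZZ^d$ in $(\RR/\ZZ)^d$ is then isomorphic to $(\ZZ/t\ZZ)^{c'}$, and an element of order $q$ in it has $\fh\ge\min(q,B/q)=q$. So $\tau_N(S+t\ZZ^d)\ll t^{-c'}\sum_qq^{11}q^{3-d/2}\ll t^{-c'}$.
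\end{proof}

\begin{lemma}\label{lem:dioph}
Let $1\le U\le B^{s/2}$ and $\mathcal B\subset\ZZ^s$. Consider the tuples $\bx$ for which some $u\in\ZZ^d$ with $0<|u|\le U$ satisfies $(u\cdot x_i)_{i>k}\in\mathcal B$. They have $\tau$-measure $O(|\mathcal B|\,U^{k+2}B^{-s+\eps})$.
\end{lemma}

\begin{proof}
It suffices to bound $\sum_up(u)^s$, where $p(u)$ is the largest value of $\tau_{N_i}\{y\mid u\cdot y=c\}$ over all $i$ and $c$. The lattice $\ZZ^d\cap u^\perp$ has covolume at most $U$. Let $S$ be the primitive sublattice spanned by its vectors of length at most $B$. It has some rank $d-j$ and covolume $V\ll U$. Lemma~\ref{lem:slice} gives $p(u)\ll B^{2-j+\eps}/V$. For $j\le3$, it gives more precisely
\[
 p(u)\ll B^{\eps-j}\lambda_1(S)\lambda_2(S)/V\ll B^{\eps-j}V^{2/s-1}.
\]
By Schmidt \cite{Sch}, $\ZZ^d$ has $O(V^d)$ primitive sublattices of covolume at most $2V$. Each $S$ is orthogonal to $O(U^j)$ of our vectors $u$, and to $O(U/V)$ of them if $j=1$. Up to a factor $B^{O(\eps)}$, a dyadic range of $V$ therefore contributes
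\[
 UV^{k+1}B^{-s}\ \ (j=1),\qquad U^jV^{k+2}B^{-js}\ \ (j=2,3),\qquad U^jV^kB^{(2-j)s}\ \ (j\ge4).
\]
Since $U^2\le B^s$, each of these is $O(U^{k+2}B^{-s})$.
\end{proof}

\subsection{Changing the norms}

We do not evaluate our count directly. Instead, we show that it hardly changes when the norms of the columns are perturbed. For $R\in\NN$, call an integer $t$ \emph{$R$-small} if $R!\mid t$ and $|t|\le B^2/R^2$. Fix $w_i\in C_c^\infty(\RR^d)$ and periodic functions $\phi_i$ on $\ZZ^d$, and put
\[
 F_{i,N}(y)=B^2w_i(y/B)\phi_i(y)1_{Q(y)=N},\qquad
 M(N_1,\dots,N_d)=\sum_{\det X=n}\ \prod_{i=1}^dF_{i,N_i}(x_i).
\]

\begin{prop}\label{prop:cont}
One has $M(N_1,\dots,N_d)\ll g_d(n)$. If each $N_i$ is changed by an $R$-small integer, then $M$ changes by $O\bigl((R^{-1}+B^{-1})g_d(n)\bigr)$. Both bounds are uniform in the $N_i$ and in $R$.
\end{prop}

\begin{proof}
It suffices to change one norm, and after an even permutation it is the first. Let $F_i=F_{i,N_i}$ for $i\ge2$. Let $F_1$ be either $F_{1,N_1}$ or $F_{1,N_1+t}-F_{1,N_1}$ with $R$-small $t$, and put $\eta=1$ or $\eta=1/R$ accordingly. We have to prove
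\begin{equation}\label{eq:goal}
 \sum_{\det X=n}\ \prod_iF_i(x_i)\ll(\eta+B^{-1})\,g_d(n).
\end{equation}
We may assume that $N_i\ll B^2$. Then $F_i\ll B^2$ for all $i$, and $F_i\ll n\,\tau_{N_i}$ for $i\ge2$.

Suppose that $x_{j+1},\dots,x_d$ occur in a term of \eqref{eq:goal} and have index $\kappa$. Their saturation has covolume $\asymp B^{d-j}/\kappa$. Let $E$ be their orthogonal complement, let $\pi$ be $B^{-1}$ times the orthogonal projection to $E$, and put $H=\pi(\ZZ^d)$. For a suitable orientation,
\begin{equation}\label{eq:proj}
 H^*=B(\ZZ^d\cap E),\qquad\vol H\asymp\kappa/n,\qquad\det X=\kappa\,[\pi x_1,\dots,\pi x_j].
\end{equation}
In particular, $\kappa\mid n$. Each fibre of $\pi$ contains $O(\kappa)$ vectors of length $O(B)$.

Call a tuple $\bx=(x_{k+1},\dots,x_d)$ that occurs in \eqref{eq:goal} \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{enumerate}
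\item Its index $\kappa$ is at most $B$.
\item No $u\in\ZZ^d$ with $0<|u|\le n^{1/(k+3)}/B$ is orthogonal to $\bx$.
\item There are no $u\in\ZZ^d$ and $q\in\NN$ with $0<|u|\le P^2$ and $q\le2P$ such that, for all $i>k$, the number $u\cdot x_i/q$ is an integer of modulus at most $B^{-1/2}|x_i|$.
\end{enumerate}

\emph{Bad tuples.}
By Lemma~\ref{lem:dioph}, condition (2) fails on a set of measure $O(B^{-2-d/63+\eps})$. Condition (3) fails on a set of measure $O(B^{5+s/2}B^{620}B^{-s+\eps})$. Both are $O(B^{-20})$.

Let $t_j$ be the largest integer that divides $x_j$ modulo the saturation of $x_{j+1},\dots,x_d$, a lattice of corank $j$. Then $t_j\mid n$ and $\kappa=t_{k+1}\cdots t_d$. By Lemma~\ref{lem:content}, given values of $t_{k+1},\dots,t_d$ occur on a set of measure $O\bigl(\kappa^{-1}\min(\kappa,B)^{-10}\bigr)$. Hence
\begin{equation}\label{eq:kappa}
 \int_{\text{good}}\kappa\dd\tau\ll1,\qquad\int_{\text{bad}}\kappa\dd\tau\ll B^{-10+\eps}.
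\end{equation}
By \eqref{eq:tuples} and \eqref{eq:proj}, a tuple $(x_5,\dots,x_d)$ of index $\kappa'=t_5\cdots t_k\,\kappa$ has $O\bigl(\kappa'^4g_4(n/\kappa')\bigr)=O(\kappa'n^3B^\eps)$ completions to a term of \eqref{eq:goal}. We bound $F_1\cdots F_4$ by $O(B^8)$, and integrate successively over $x_5,\dots,x_k$. By Lemma~\ref{lem:content}, each $t_j$ has integral $O(\sum_{t\mid n}1)=O(B^\eps)$. So the bad tuples contribute $O(B^{8-10+O(\eps)}n^{d-1})$, which is acceptable.
\smallskip

\emph{Good tuples.}
Fix a good $\bx$, use \eqref{eq:proj} with $j=k$, and put $m=n/\kappa$. By (1) and (2), we have $\lambda_1(H^*)\ge L=m^{1/63}\ge B^{23}$. For $i\le k$, define $f_i(y)=\kappa^{-1}\sum_{\pi z=y}F_i(z)$. Then $f_i\ll B^2$, and the sum over $x_1,\dots,x_k$ in \eqref{eq:goal} equals $\kappa\,n^{k-1}T(f_1,\dots,f_k)$. In view of \eqref{eq:kappa}, it remains to prove
\begin{equation}\label{eq:goal2}
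 T(f_1,\dots,f_k)\ll\eta\,g_d(n)\,n^{1-d}+B^{-1}.
\end{equation}

Let $\xi=a+\beta\in E$, where $a$ has order $q\le2P$ modulo $H^*$ and $|\beta|\le2P$. We claim that
\[
 \fh(\xi/B)\ge\min(B^{1/2},\,q+|\beta|).
\]
Suppose that $\fh(\xi/B)=r+|r\xi-Bl|\le B^{1/2}$ with $l\in\ZZ^d$, and put $u=q(l-ra/B)\in\ZZ^d$. Then $Bu=q(Bl-r\xi)+qr\beta$, so $|u|\le P^2$. For $i>k$, the number $u\cdot x_i/q=l\cdot x_i=(l-r\xi/B)\cdot x_i$ is an integer of modulus at most $B^{-1/2}|x_i|$. By (3), $u=0$. Thus $q\mid r$ and $\fh(\xi/B)=r+r|\beta|$, which proves the claim.

In the notation of Lemma~\ref{lem:fourier}, $\hat f_i(\xi)=\hat F_i(\xi/B)$. That lemma now gives
\begin{equation}\label{eq:fhat}
 \hat f_i(a+\beta)\ll\min(B^{1/2},\,q+|\beta|)^{3-d/2}\qquad\text{on }\fM(2P),
\end{equation}
with an additional factor $\eta$ for $i=1$. It also gives $\hat f_i\ll1$ everywhere.

Let $\chi$ be a fixed smooth, compactly supported radial function that equals $1$ on the supports of the $f_i$. By Fourier inversion,
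\[
 f_i(y)=\chi(y)\,\frac m{\vol H^*}\int_{E/H^*}\hat f_i(\xi)\ee(-\xi\cdot y)\dd\xi=f_i^\sharp(y)+f_i^\flat(y),
\]
where $f_i^\sharp$ is the contribution of $\fM(B^{1/2})$. Since $\sum_qq^k\int_E(q+|\beta|)^{3-d/2}\dd\beta$ converges, \eqref{eq:fhat} shows that $f_i^\sharp\ll1$ and $f_1^\sharp\ll\eta$. By \eqref{eq:tuples} and \eqref{eq:g}, and because $m\mid n$,
\[
 T(f_1^\sharp,\dots,f_k^\sharp)\ll\eta\,g_k(m)\,m^{1-k}\le\eta\,g_d(n)\,n^{1-d}.
\]
Next, $f_i^\flat\ll B^2$. Its Fourier transform is the convolution of the rapidly decreasing transform of $\chi$ with the restriction of $\hat f_i$ to the complement of $\fM(B^{1/2})$. By \eqref{eq:fhat}, it is $O(B^{3/2-d/4})=O(B^{-373})$ on $\fM(P)$. By Theorem~\ref{thm:det}, each term in the expansion of $T(f_1,\dots,f_k)$ that involves some $f_i^\flat$ is
\[
 \ll B^{120+\eps}\bigl(B^{85-373}+B^{-270}+B^{-310}\bigr)^{1/2}\ll B^{-14}.
\]
This proves \eqref{eq:goal2}.
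\end{proof}

\subsection{The asymptotic formula}

The matrices over $\widehat\ZZ=\prod_p\ZZ_p$ with determinant $n$ form $g_d(n)$ cosets $X\SL_d(\widehat\ZZ)$. Let $\nu_n$ be the invariant probability measure that gives them equal mass. For periodic $\phi$, the \emph{singular series} is
\begin{equation}\label{eq:sing}
 \fS(\phi,n)=\lim_{R\to\infty}\int\phi_R\dd\nu_n,\qquad
 \phi_R=(R!)^{d-1}\,1_{\Psi\equiv0\bmod R!}\;\phi .
\end{equation}
By Proposition~\ref{prop:conv} of Appendix~\ref{app:loc}, this limit is uniform in $n$ and bounded.

Let $G$ be a principal congruence subgroup of $\SL_d(\ZZ)$, and let $X$ be an integer matrix with $\det X>0$. The equidistribution theorem for Hecke points \cite{COU,EO} states that the cosets in $G\,(\det X)^{-1/d}X\,G$ become equidistributed in $\SL_d(\RR)/G$ as their number tends to infinity. This number is bounded only if $X$ is a multiple of an integer matrix of bounded determinant, and such $X$ account for $O(1)$ cosets of each determinant. Summing over double cosets, we obtain
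\begin{equation}\label{eq:hecke}
 \frac1{g_d(n)}\sum_{\det X=n}w(X/B)\phi(X)=\int w\dd\mu\int\phi\dd\nu_n+o(1)
\end{equation}
for fixed $w\in C_c(\SL_d(\RR))$ and fixed periodic $\phi$.

\begin{theorem}\label{thm:equi}
Let $\Gam$ be a rational lattice of dimension $d\ge1500$. For every $w\in C_c(\SL_d(\RR))$ and every periodic function $\phi$ on the integer matrices, as $n\to\infty$,
\[
 Z_n(w,\phi)=\Bigl(\fS(\phi,n)\int w\dd\omega+o(1)\Bigr)\,g_d(n)\,n^{-2+2/d}.
\]
\end{theorem}

\begin{proof}
For $w=\prod w_i$ and $\phi=\prod\phi_i$, we have $Z_n(w,\phi)=B^{-2d}\sum_NM(N,\dots,N)$, with $O(B^2)$ non-zero terms. By Proposition~\ref{prop:cont}, this is $O(B^{2-2d}g_d(n))$. By this bound and uniform approximation, it suffices to treat such products.

Fix $R$, and a continuous $\psi\ge0$ with support in $[-1,1]$ and integral $1$. Replace $M(N,\dots,N)$ by the sum of $M(N,N+t_2,\dots,N+t_d)$ over all $R$-small $t_i$, with weights $\prod_iR!\,R^2B^{-2}\psi(R^2t_i/B^2)$. These weights sum to $1+o(1)$. Proposition~\ref{prop:cont} gives
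\[
 \frac{Z_n(w,\phi)}{B^{2-2d}g_d(n)}=\frac1{g_d(n)}\sum_{\det X=n}w_R(X/B)\phi_R(X)+O(1/R)+o(1),
\]
where $w_R=w\prod_{i\ge2}R^2\psi(R^2\Psi_i)$. Now apply \eqref{eq:hecke} to $w_R$ and $\phi_R$, and then let $R\to\infty$. We have $\int w_R\dd\mu\to\int w\dd\omega$, and the limit \eqref{eq:sing} is uniform in $n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gam$ be a rational lattice of dimension $d\ge1500$. As $n\to\infty$,
\[
 a_\Gam(n)\sim\frac1{2^{d-1}d!}\sum_\cT\omega(\Omega_\cT)\,\fS(\phi_\cT,\iota_\cT n)\,
 \frac{g_d(\iota_\cT n)}{(\iota_\cT n)^{2-2/d}},
\]
where the sum runs over the finitely many types. The right-hand side is $\asymp n^{d-3+2/d}\sum_{t\mid n}t^{-1}$. In particular, every sufficiently large integer is the index of a well-rounded sublattice of\/ $\Gam$.
\end{theorem}

\begin{proof}
The compact set $\Omega^+_\cT\setminus\Omega_\cT$ is $\omega$-null and contains the boundary of $\Omega_\cT$. So Theorem~\ref{thm:equi} extends to the indicator functions in Eq.~\eqref{eq:types}. This gives the formula with an error $o(g_d(n)n^{-2+2/d})$. By Propositions~\ref{prop:conv} and~\ref{prop:pos} of Appendix~\ref{app:loc}, the main term is $\asymp g_d(n)n^{-2+2/d}$.
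\end{proof}

\begin{remark}
The types $\cT\ne\ZZ^d$ are needed for the last assertion. For $Q=t_1^2+2t_2^2+4(t_3^2+\dots+t_d^2)$, the norm modulo $4$ determines $(t_1,t_2)$ modulo $2$. All vectors of a given norm thus lie in a sublattice of index $2$. Hence no well-rounded sublattice of odd index is generated by its minimal vectors.
\end{remark}

We have not tried to optimise the number $1500$, and our argument gives no explicit error term. For $3\le d<1500$, we have determined the average of $a_\Gam(n)$ only, and the behaviour of the individual values remains open.

\appendix

\section{Some estimates for exponential sums}\label{app:exp}

The estimates in this appendix are of a standard kind; compare \cite{MSW}. Let $Q$ be integral, let $w\in C_c^\infty(\RR^d)$, and let $\phi$ have period $r_0$. Put
\[
 S(\alpha,\xi)=\sum_{y\in\ZZ^d}w(y/B)\phi(y)\ee(\alpha Q(y)+\xi\cdot y),\qquad
 h(\alpha)=\min_{r\in\NN}\,(r+B^2\|r\alpha\|),
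\]
and recall that $\fh(\xi)=\min_r(r+B\|r\xi\|)$. Dirichlet's approximation theorem gives $h\le2B$. The set $\{h\le R\}$ has measure $O(R^2/B^2)$ in $\RR/\ZZ$. So, for $c>2$ and $R\ge1$,
\begin{equation}\label{eq:meas}
 \int_{h\ge R}h(\alpha)^{-c}\dd\alpha\ll R^{2-c}B^{-2}.
\end{equation}

Write $\alpha=b/r+\gamma/B^2$ with $\gcd(b,r)=1$ and $h(\alpha)=r(1+|\gamma|)$, and apply Poisson summation modulo $r'=rr_0$. The normalised Gauss sums that arise are $O(r^{-d/2})$. Stationary phase and integration by parts give, for every $A$,
\[
 \int w(y)\ee(\gamma Q(y)+\zeta\cdot y)\dd y\ll(1+|\gamma|)^{-d/2}\Bigl(1+\frac{|\zeta|}{1+|\gamma|}\Bigr)^{-A}.
\]
Thus $S\ll B^dh^{-d/2}\sum_{l\in\ZZ^d}(1+B|r'\xi-l|/h)^{-A}\ll B^d(h+B\|r'\xi\|)^{-d/2}$. Since $r'\ll h$, we get
\begin{equation}\label{eq:weyl}
 S(\alpha,\xi)\ll B^d\max\bigl(h(\alpha),\fh(\xi)\bigr)^{-d/2}.
\end{equation}

\begin{lemma}\label{lem:fourier}
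Let $d\ge6$, let $F_N(y)=B^2w(y/B)\phi(y)1_{Q(y)=N}$, and write $\hat F(\xi)=B^{-d}\sum_yF(y)\ee(\xi\cdot y)$. Uniformly in $N$, in $R$ and in $R$-small $t$,
\[
 \hat F_N(\xi)\ll\fh(\xi)^{3-d/2},\qquad\hat F_{N+t}(\xi)-\hat F_N(\xi)\ll R^{-1}\fh(\xi)^{3-d/2}.
\]
\end{lemma}

\begin{proof}
We have $\hat F_N(\xi)=B^{2-d}\int S(\alpha,\xi)\ee(-N\alpha)\dd\alpha$, and $S\ll B^d\fh^{3-d/2}h^{-3}$ by \eqref{eq:weyl}. Both claims follow from \eqref{eq:meas}, because $\ee(t\alpha)-1\ll1/R$ when $h(\alpha)\le R$.
\end{proof}

\section{The singular series}\label{app:loc}

We keep the assumptions of Section~\ref{sec:main}. The measure $\nu_n$ is a product of measures $\nu_{n,p}$. Each $\nu_{n,p}$ is the $\SL_d(\QQ_p)$-invariant measure $\mathrm{d}X/\mathrm{d}\det$ on $\{\det X=n\}$, restricted to the integral points and divided by their total mass. By \eqref{eq:g}, this mass is $O(1)$.

\begin{prop}\label{prop:conv}
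The limit \eqref{eq:sing} is uniform in $n$ and bounded. If $\phi=\prod_p\phi_p$ is a product of local congruence conditions, then $\fS(\phi,n)=\prod_p\sigma_p(\phi,n)$, with $\sigma_p=1+O(p^{2-d/2})$ uniformly in $n$.
\end{prop}

\begin{proof}
By linearity, we may assume that $\phi$ is such a product. Let $p^t$ be the period of $\phi_p$, and put
\[
 \varrho_p(j_2,\dots,j_d)=\int\phi_p\prod_{i\ge2}p^{j_i}\,1_{Q(x_i)\equiv Q(x_1)\bmod p^{j_i}}\dd\nu_{n,p}.
\]
Fix $i\ge2$, and condition on the other columns and on $x_i$ modulo $p^t$. By invariance, $x_i$ is then uniformly distributed on a coset of $p^tS$, where $S\subset\ZZ_p^d$ is the saturation of the other columns. The discriminant of $Q$ lies in the ideal generated by the $(d-2)$-minors of the Gram matrix of $S$. The usual squaring argument therefore shows that the conditional mean of $\ee(bQ(x_i)/p^j)$ is $O(p^{-j(d-2)/2})$ for $p\nmid b$, uniformly in $p$.

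It follows that raising $j_i$ from $j-1$ to $j$ changes $\varrho_p$ by $O(p^{j(2-d/2)})$ times its value at $j_i=0$. By induction on the number of non-zero $j_i$, the function $\varrho_p$ is bounded. Hence $\varrho_p(j,\dots,j)$ has a limit $\sigma_p$, from which it differs by $O(p^{(j+1)(2-d/2)})$. Finally, $\varrho_p(0,\dots,0)=1$ for almost all $p$.
\end{proof}

\begin{prop}\label{prop:pos}
There is a constant $c>0$ such that, for each $n\in\NN$, some type $\cT$ with $\Omega_\cT\ne\varnothing$ satisfies $\fS(\phi_\cT,\iota_\cT n)\ge c$.
\end{prop}

\begin{proof}
Let $p$ be a prime and $n_0\in\ZZ_p$. We shall find a type $\cT$ with $\Omega_\cT\ne\varnothing$ and a point $X\in\cC(\ZZ_p)$, at which $(\det,\Psi)$ is a submersion, such that
\[
 X\cT\subset\ZZ_p^d,\qquad\det X=\iota_\cT n_0 .
\]
Moreover, $\iota_\cT$ will be $1$ for odd $p$, and a power of $2$ for $p=2$.

This suffices. By the implicit function theorem, $\sigma_p(\phi_\cT,\iota_\cT n)\gg1$ for all $n$ near $n_0$. By compactness of $\ZZ_p$, we get $\sigma_p(1,n)\gg_p1$ for all $n$ if $p$ is odd. Likewise, each $n$ has a type of $2$-power index with $\sigma_2(\phi_\cT,\iota_\cT n)\gg1$. Such a type imposes no condition at odd primes, and Proposition~\ref{prop:conv} takes care of all large primes.

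For $n_0=0$, take $\cT=\ZZ^d$, independent integer vectors $x_1,\dots,x_{d-1}$ of equal norm (which exist by Theorem~\ref{thm:av}), and $x_d=x_1$. Scaling the columns varies $\Psi$ freely and keeps $\det=0$, while moving $x_d$ out of their span varies $\det$.

Now let $n_0\ne0$, so that the submersion property is automatic. Choose $\Lam\subseteq\ZZ_p^d$ of index $|n_0|_p^{-1}$. After scaling $Q$, there is a Jordan splitting $\Lam=J_0\perp J_1\perp\cdots$, where $J_j$ is $p^j$-modular and $J_0\ne0$; see \cite[\S\S91--93]{OM}. We construct a sublattice $K\perp K'$ of finite index in $\Lam$ with the following property: $K$ is primitive, it has a basis of one or two vectors of the same norm $N$, and
\begin{equation}\label{eq:K}
 N-Q(K')\subseteq Q(K).
\end{equation}
\begin{enumerate}
\item Let $p$ be odd. If $J_0$ is isotropic, let $K$ be a hyperbolic plane that splits it, with $N=0$. Otherwise, let $K=J_0$. It has rank one, or it is the norm form of the unramified quadratic extension, where we use the basis formed by $1$ and a primitive $(p+1)$th root of unity. In all cases, take $K'=K^\perp$, so that $K\perp K'=\Lam$. For $K=J_0$, Eq.~\eqref{eq:K} holds because $1+p\ZZ_p$ consists of squares.
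\item Let $p=2$, and suppose that some $J_j$ with $j\le3$ has rank at least $5$. Take the least such $j$. By \cite[93:18]{OM}, $J_j=K\perp J_j'$, where $K$ has an isotropic basis and $Q(K)=2^{j+1}\ZZ_2$. Take $N=0$ and
\[
 K'=4(J_0\perp\dots\perp J_{j-1})\perp\{y\in J_j'\mid Q(y)\in2^{j+1}\ZZ_2\}\perp J_{j+1}\perp\cdots .
\]
\item In the remaining case, $p=2$ and $J=J_0\perp\dots\perp J_3$ has rank at most $16$. Choose $z\in J_0$ with $N=Q(z)\notin4\ZZ_2$. Take $K=\ZZ_2z$ and $K'=4(J\cap z^\perp)\perp J_4\perp\cdots$. Then $Q(K')\subseteq8N\ZZ_2$, and \eqref{eq:K} holds because $1+8\ZZ_2$ consists of squares.
\end{enumerate}

Let $(y_i)$ be any basis of $K'$. By \eqref{eq:K}, there are $z_i\in K$ with $Q(y_i+z_i)=N$. Together with the basis of $K$, the vectors $y_i+z_i$ form a basis $X\in\cC(\ZZ_p)$ of $K\perp K'$. Let $\cT\supseteq\ZZ^d$ be the lattice of $p$-power index with completion $X^{-1}\Lam$. The determinant of $X$ does not depend on the $z_i$, so multiplying one $y_i$ by a unit achieves $\det X=\iota_\cT n_0$. For odd $p$, we have $\cT=\ZZ^d$, and we are done.

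For $p=2$, we must still choose the $y_i$ so that $\Omega_\cT\neq\varnothing$. In cases (2) and (3), the group $\Lam/(K\perp K')$ is killed by $8$ and has at most $16$ generators. So the kernel $C$ of the map $(K\perp K')\otimes\mathbb{F}_2\to\Lam\otimes\mathbb{F}_2$ has dimension at most $16$. Since $K$ is primitive, $C$ projects injectively to $K'\otimes\mathbb{F}_2$. As $16\cdot65\le d-2$, we can choose the $y_i$ so that this projection is spanned by sums over disjoint blocks of $65$ basis vectors. This property survives multiplication of a $y_i$ by a unit.

Every element of order $2$ in $\cT/\ZZ^d$ then has at least $65$ non-integral coordinates. The same follows for every $v\in\cT\setminus\ZZ^d$, since some multiple of $v$ has order $2$. As $8v\in\ZZ^d$, we get $|v|^2\ge65/64$. Thus $\Omega_\cT$ contains every matrix in $\cC\cap\SL_d(\RR)$ whose columns are orthogonal for $Q$.
\end{proof}

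\begin{thebibliography}{99}

\bibitem{Ash} A.~Ash, Small-dimensional classifying spaces for arithmetic subgroups of general linear groups, \emph{Duke Math. J.} \textbf{51} (1984), 459--468.

\bibitem{BSZ} M.~Baake, R.~Scharlau and P.~Zeiner, Well-rounded sublattices of planar lattices, \emph{Acta Arith.} \textbf{166} (2014), 301--334.

\bibitem{Bir} B.~J.~Birch, Forms in many variables, \emph{Proc. Roy. Soc. London A} \textbf{265} (1962), 245--263.

\bibitem{Cas} J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, Berlin (1959).

\bibitem{COU} L.~Clozel, H.~Oh and E.~Ullmo, Hecke operators and equidistribution of Hecke points, \emph{Invent. Math.} \textbf{144} (2001), 327--351.

\bibitem{EO} A.~Eskin and H.~Oh, Ergodic theoretic proof of equidistribution of Hecke points, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 163--167.

\bibitem{Eve} J.-H.~Evertse, On equations in $S$-units and the Thue--Mahler equation, \emph{Invent. Math.} \textbf{75} (1984), 561--584.

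\bibitem{F1} L.~Fukshansky, On distribution of well-rounded sublattices of $\ZZ^2$, \emph{J. Number Theory} \textbf{128} (2008), 2359--2393.

\bibitem{F2} L.~Fukshansky, Well-rounded zeta-function of planar arithmetic lattices, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 369--380.

\bibitem{FHN} L.~Fukshansky, C.~Hollanti and R.~Y.~Njah Nchiwo, Structured lattices and their applications to security, preprint (2026), arXiv:2606.18920.

\bibitem{ILL} R.~Impagliazzo, L.~A.~Levin and M.~Luby, Pseudo-random generation from one-way functions, in \emph{Proc. 21st ACM Symposium on Theory of Computing} (1989), 12--24.

\bibitem{KMS} W.~Keller, J.~Martinet and A.~Sch\"urmann, On classifying Minkowskian sublattices, \emph{Math. Comp.} \textbf{81} (2012), 1063--1092.

\bibitem{Kue} S.~K\"uhnlein, Well-rounded sublattices, \emph{Int. J. Number Theory} \textbf{8} (2012), 1133--1144.

\bibitem{Lin} Yu.~V.~Linnik, \emph{The Dispersion Method in Binary Additive Problems}, Amer. Math. Soc., Providence, RI (1963).

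\bibitem{MSW} A.~Magyar, E.~M.~Stein and S.~Wainger, Discrete analogues in harmonic analysis: spherical averages, \emph{Ann. of Math.} \textbf{155} (2002), 189--208.

\bibitem{McM} C.~T.~McMullen, Minkowski's conjecture, well-rounded lattices and topological dimension, \emph{J. Amer. Math. Soc.} \textbf{18} (2005), 711--734.

\bibitem{MR} D.~Micciancio and O.~Regev, Worst-case to average-case reductions based on Gaussian measures, \emph{SIAM J. Comput.} \textbf{37} (2007), 267--302.

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer, Berlin (1963).

\bibitem{Sch} W.~M.~Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, \emph{Duke Math. J.} \textbf{35} (1968), 327--339.

\bibitem{Ver} F.~Vermeulen, Dimension growth for affine varieties, \emph{Int. Math. Res. Not.} (2024); arXiv:2311.05433.

\end{thebibliography}

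\end{document}
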